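\documentclass{amsart}
\usepackage{amsfonts, amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\numberwithin{equation}{section}

\newcommand{\vol}{\operatorname{Vol}}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\im}{\operatorname{Im}}
\newcommand{\arcsinh}{\operatorname{arcsinh}}
\newcommand{\arccosh}{\operatorname{arccosh}}
\newcommand{\bbC}{\mathbb{C}}
\newcommand{\cinf}{C^\infty}
\newcommand{\del}{\partial}
\newcommand{\vep}{\varepsilon}
\newcommand{\nh}{\tfrac{n}{2}}
\newcommand{\norm}[1]{\left\Vert #1 \right\Vert}
\newcommand{\abs}[1]{\left|#1 \right|}
\newcommand{\brak}[1]{\langle #1 \rangle}

\begin{document}

\title[Resonance bounds]{Resonance bounds for warped-product ends from a finite determinant}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the Borthwick-Philipp upper bound on the resonance counting function of an asymptotically hyperbolic manifold with warped-product ends, and obtain a smaller constant. The resonances in a disk are zeros of the determinant of a finite matrix, which we estimate by Hadamard's inequality.
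\end{abstract}
\maketitle

\section{Introduction}

This paper concerns the resonances of an \emph{asymptotically hyperbolic manifold with warped-product ends}. Such a manifold $(X,g)$, of dimension $n+1\ge 2$, consists of a compact core $K$ and an end $X_0=(0,1]\times\Sigma$, joined along $\del K=\{1\}\times\Sigma$, with
\[
g|_{X_0}=\frac{dx^2+h}{x^2}.
\]
Here $(\Sigma,h)$ is a closed Riemannian manifold, not necessarily connected.

Mazzeo-Melrose \cite{MM} and Guillarmou \cite{Gui} showed that the resolvent $R_g(s):=(\Delta-s(n-s))^{-1}$ continues from large $\re s$ to a meromorphic family of operators $\cinf_0(X)\to\cinf(X)$, $s\in\bbC$, with poles of finite rank. The poles are the resonances, and the multiplicity of a resonance is the rank of the residue. Let $N_g(t)$ be the number of resonances $\zeta$ with $0<\abs{\zeta-\nh}\le t$, counted with multiplicity. (A resonance at $\nh$ has to be omitted for the integral in \eqref{main.bound} to converge.)

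For surfaces with hyperbolic ends, Guillop\'e-Zworski \cite{GZ} proved $N_g(t)=O(t^2)$ by estimating a Fredholm determinant. Explicit constants in bounds of this type were found by Stefanov \cite{Stefanov} in the Euclidean setting, and then by Borthwick \cite{B10,B12} in hyperbolic settings. Borthwick-Philipp \cite{BP} extended this approach to warped-product ends. More recently, J\'ez\'equel \cite{Jez} proved a polynomial bound for even asymptotically hyperbolic metrics with real-analytic ends.

The constant in \cite{BP} involves the Weyl constants of the core and the base,
\[
W_K:=\frac{\vol(K,g)}{(4\pi)^{\frac{n+1}2}\Gamma(\frac{n+3}2)},\qquad
W_\Sigma:=\frac{\vol(\Sigma,h)}{(4\pi)^{\frac n2}\Gamma(\frac{n+2}2)},
\]
and the function
\[
\rho(\alpha):=\sqrt{\alpha^2+1}+\alpha\log\left(\frac{i}{\alpha+\sqrt{\alpha^2+1}}\right),\qquad \arg\alpha\in[0,\tfrac\pi2].
\]
With $[\cdot]_+$ denoting the positive part, set
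\begin{equation}\label{Psi.def}
\Psi(r):=\frac1\pi\int_{-\pi/2}^{\pi/2}\bigl[-\re\rho(re^{i\abs\theta})\bigr]_+\,d\theta,\qquad
b_n:=n(n+1)\int_0^\infty\frac{\Psi(r)}{r^{n+2}}\,dr.
\end{equation}
The function $\Psi$ is continuous, vanishes near $0$, and is $O(r\log r)$ at infinity, so $b_n$ is finite.

\begin{theorem}\label{main.thm}
If $(X,g)$ is asymptotically hyperbolic with warped-product ends, then as $a\to\infty$,
\begin{equation}\label{main.bound}
(n+1)\int_0^a\frac{N_g(t)}{t}\,dt\le\Bigl[2W_K+b_nW_\Sigma\Bigr]a^{n+1}+o(a^{n+1}).
\end{equation}
\end{theorem}

The main result of Borthwick-Philipp \cite[Thm.~1.2]{BP} is the same inequality with $b_n$ replaced by
\[
c_n:=\frac{2n}{(n+1)\pi}\int_\gamma\frac{\abs{\rho'(\alpha)}}{\abs\alpha^{n+1}}\,\abs{d\alpha}+\frac{\alpha_0^{-n}}{n+1}+b_n,
\]
where $\gamma$ is the arc of $\{\re\rho=0\}$ from $i$ to the real point $\alpha_0\approx1.509$. Since $c_n>b_n$, Theorem~\ref{main.thm} implies their result.

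The proof in \cite{BP} begins with a preliminary counting bound. It then factors the relative scattering determinant, proves a Poisson formula, and deduces asymptotics for the scattering phase. It also requires a count of the resonances of the model end, based on Airy approximations at a turning point. None of these steps is used here. Apart from the continuation that defines the resonances, the only spectral input is the leading term of Weyl's law: the number of eigenvalues $\le t^2$ is asymptotic to $W_\Sigma t^n$ on $\Sigma$, and to $W_Kt^{n+1}$ on $K$ with either Dirichlet or Neumann conditions.

In \S\ref{model.sec} we estimate the boundary values of the outgoing solutions in the end, using a single contour integral. In \S\ref{det.sec} we impose the outgoing condition on $\del K$ and eliminate all frequencies large compared to $a$. What remains is a finite holomorphic matrix, equal to the identity at the center of a disk of radius $a$. It has one column for each remaining eigenvalue of $K$ and of $\Sigma$. In \S\ref{bound.sec}, Jensen's formula turns these two groups of columns into the two terms of \eqref{main.bound}.

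The individual tools are known. The elimination is a Schur complement, or Grushin, reduction \cite{SZ}. Such reductions are often combined with Jensen's formula to count resonances; see for example Datchev-Dyatlov \cite{DD}. Sj\"ostrand \cite{Sj} uses determinants together with the exterior Dirichlet-to-Neumann map. Our treatment of multiplicities is the matrix case of Gohberg-Sigal \cite{GS}, and the Bessel estimate is a crude form of Debye's saddle point method. Integrals of the form \eqref{Psi.def} appear as resonance constants in \cite{Stefanov}.

\section{The model end}\label{model.sec}

From now on we use the parameter $\nu:=s-\nh$. Our disks will be centered at $\nu=n$, where the operator $\Delta-s(n-s)=\Delta+\tfrac34n^2$ is positive.

\subsection{Outgoing solutions}
Let $\{\phi_j\}_{j\ge1}$ be a real orthonormal basis of $L^2(\Sigma)$ with $\Delta_h\phi_j=\lambda_j^2\phi_j$ and $0=\lambda_1\le\lambda_2\le\cdots$. On functions $u(x)\phi_j$ in the end, $\Delta-s(n-s)$ acts as
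\begin{equation}\label{ode}
-(x\del_x)^2+nx\del_x+\lambda_j^2x^2+\nu^2-\tfrac{n^2}4.
\end{equation}
For $\re\nu>0$, the null solutions of \eqref{ode} that lie in $L^2(x^{-n-1}dx)$ near $0$ are the multiples of
\[
u_j^+(\nu;x):=\begin{cases}x^{\frac n2}I_\nu(\lambda_jx)/I_n(\lambda_j)&\lambda_j>0,\\ x^{\frac n2+\nu}&\lambda_j=0,\end{cases}
\]
where $I_\nu$ is the modified Bessel function. These solutions are entire in $\nu$. We record their boundary data as
\[
\omega_j:=\del_xu_j^+(n;1),\qquad A_j(\nu):=u_j^+(\nu;1),\qquad B_j(\nu):=\del_xu_j^+(\nu;1)-\omega_jA_j(\nu),
\]
so that $A_j(n)=1$ and $B_j(n)=0$. If $\lambda_j=0$, then $\omega_j=\tfrac{3n}2$, $A_j=1$ and $B_j=\nu-n$. If $\lambda_j>0$, the identity $\lambda I_\nu'(\lambda)=\nu I_\nu(\lambda)+\lambda I_{\nu+1}(\lambda)$ gives
\begin{equation}\label{AB}
\omega_j=\frac{3n}2+\lambda_j\frac{I_{n+1}(\lambda_j)}{I_n(\lambda_j)},\qquad
B_j=\bigl(\nh+\nu-\omega_j\bigr)A_j+\lambda_j\frac{I_{\nu+1}(\lambda_j)}{I_n(\lambda_j)}.
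\end{equation}
In particular, $\omega_j\ge1$ for all $j$.

\subsection{Bessel function estimates}
Using principal branches on the plane slit along $\pm i[1,\infty)$, define the even function
\[
\Phi(\alpha):=\sqrt{1+\alpha^2}-\alpha\arcsinh\alpha.
\]
In the first quadrant, $\rho(\alpha)=\Phi(\alpha)+\tfrac{i\pi}2\alpha$. The growth of the Bessel function is governed by
\[
U(\alpha):=\begin{cases}\re\Phi(\alpha)&\re\alpha>0,\\
\max\bigl\{\re\Phi(\alpha),\ \pi\abs{\im\alpha}-\re\Phi(\alpha)\bigr\}&\re\alpha<0.\end{cases}
\]

\begin{lemma}\label{bessel.lemma}
Fix $\beta\ge0$.
\begin{enumerate}
\item For $\lambda>0$ and $\re\alpha\ne0$, with $\theta=\arg\alpha$,
\[
\abs{I_{\beta+\lambda\alpha}(\lambda)}\le(1+2\abs\alpha)^\beta\bigl(1+\abs{\lambda\cos\theta}^{-\frac12}\bigr)e^{\lambda U(\alpha)}.
\]
\item As $\lambda\to\infty$ and $\alpha\to0$, at arbitrary relative rates,
\[
I_{\beta+\lambda\alpha}(\lambda)\sim(2\pi\lambda)^{-\frac12}e^{\lambda\Phi(\alpha)}.
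\]
\end{enumerate}
\end{lemma}
\begin{proof}
Schl\"afli's integral \cite[\S6.22]{Watson}, valid for all complex orders, reads
\[
I_{\beta+\lambda\alpha}(\lambda)=\frac1{2\pi i}\int_{\infty-i\pi}^{\infty+i\pi}e^{\lambda f(w)-\beta w}\,dw,\qquad f(w):=\cosh w-\alpha w.
\]
Write $\alpha=\sinh w_0$, where $w_0=p+iq$ and $\abs q<\tfrac\pi2$. Then $f(w_0)=\Phi(\alpha)$, and
\[
\re\alpha=\sinh p\cos q,\qquad\im\alpha=\cosh p\sin q,\qquad\abs{\sinh p}\le\abs\alpha.
\]
Since $\abs q<\tfrac\pi2$, we may deform the contour into the segment from $p+i(-\pi-q)$ to $p+i(\pi-q)$, together with the two horizontal rays joining its endpoints to $+\infty$. On this contour $\abs{e^{-\beta w}}\le e^{\beta\abs p}\le(1+2\abs\alpha)^\beta$.

On the segment we have $\del_\sigma\re f(p+i\sigma)=(\sin q-\sin\sigma)\cosh p$. This is positive for $-\pi-q<\sigma<q$ and negative for $q<\sigma<\pi-q$, so $\re f\le\re\Phi(\alpha)$ there.

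On the horizontal lines we have
\[
\varphi_\pm(t):=\re f\bigl(t+i(\pm\pi-q)\bigr)=-(\cosh t+t\sinh p)\cos q+\text{const}.
\]
Thus $\varphi_\pm''\le-\cos q$, and the maximum occurs at $t=-p$. Its value is $\re f(\pm i\pi-w_0)=\pm\pi\im\alpha-\re\Phi(\alpha)$. Hence
\begin{equation}\label{ray}
\varphi_\pm(t)\le\pi\abs{\im\alpha}-\re\Phi(\alpha)-\tfrac12(t+p)^2\cos q.
\end{equation}

(1) If $\re\alpha>0$, then $p>0$, so $\varphi_\pm'(p)\le0$. We also have $\varphi_\pm(p)\le\re\Phi(\alpha)$ from the segment. If $\re\alpha<0$, then $p<0$ and we use \eqref{ray}. In both cases,
\[
\varphi_\pm(t)\le U(\alpha)-\tfrac12(t-\abs p)^2\cos q\quad\text{for }t\ge p.
\]
The segment has length $2\pi$, and each ray gives a Gaussian integral of size at most $(2\pi/(\lambda\cos q))^{1/2}$. The claim follows because $\cos q\ge\abs{\re\alpha}/\abs\alpha=\abs{\cos\theta}$.

(2) Since $\Phi(0)=1$, \eqref{ray} shows that the rays are negligible. On the segment,
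\[
f(w_0+it)-\Phi(\alpha)=(\cos t-1)\cosh w_0+i\alpha(\sin t-t),\qquad\abs{t+2q}\le\pi.
\]
For small $\alpha$ the real part of this expression is at most $-ct^2$, with $c>0$ fixed. Substitute $t=\tau/\sqrt\lambda$. By dominated convergence, the segment contributes
\[
\frac{e^{\lambda\Phi(\alpha)}}{2\pi\sqrt\lambda}\left(\int_{-\infty}^\infty e^{-\tau^2/2}\,d\tau+o(1)\right).\qedhere
\]
\end{proof}

We will need only the averages of $U$ over circles.

\begin{lemma}\label{mean.lemma}
For $r>0$,
\[
\frac1{2\pi}\int_0^{2\pi}U(re^{i\theta})\,d\theta\le1+\Psi(r).
\]
\end{lemma}
\begin{proof}
For $\alpha=-re^{i\theta}$ with $\abs\theta<\tfrac\pi2$, we have $U(\alpha)=\re\Phi(\alpha)+2[-\re\rho(re^{i\abs\theta})]_+$. The average of $U$ is therefore $m(r)+\Psi(r)$, where
\[
m(r):=\frac1\pi\int_{-\pi/2}^{\pi/2}\re\Phi(re^{i\theta})\,d\theta.
\]
Both $\Phi$ and $\Phi'=-\arcsinh$ extend continuously to the closed right half-plane. Integrating along the right half of the circle $\abs\alpha=r$ gives
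\begin{equation}\label{m.deriv}
rm'(r)=\frac1\pi\im\int_{-ir}^{ir}\Phi'(\alpha)\,d\alpha=\frac2\pi\im\Phi(ir)=-\frac2\pi\int_1^{\max(r,1)}\arccosh t\,dt.
\end{equation}
Hence $m(r)\le m(0)=1$.
\end{proof}

\subsection{Boundary data estimates}
By \eqref{AB} and Lemma~\ref{bessel.lemma}(2) with $\alpha=0$,
\begin{equation}\label{omega}
\omega_j\sim\lambda_j\quad\text{as }j\to\infty,\qquad I_n(\lambda_j)\ge c\lambda_j^{-\frac12}e^{\lambda_j}\quad\text{for }\lambda_j>0.
\end{equation}
The next lemma separates the modes into high and low frequencies.

\begin{lemma}\label{mode.lemma}
Given $\vep>0$, there exist $L\ge1$ and $C$ such that the following hold for all $a\ge2$.
\begin{enumerate}
\item If $\lambda_j>La$ and $\abs{\nu-n}\le2a$, then $A_j(\nu)\ne0$ and $\abs{B_j(\nu)/A_j(\nu)}\le\vep\omega_j$.
\item If $\lambda_j\le La$, then
\[
\frac1{2\pi}\int_0^{2\pi}\log\bigl(\abs{A_j}+5\abs{B_j}\bigr)(n+ae^{i\theta})\,d\theta\le\lambda_j\Psi(a/\lambda_j)+C\log a,
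\]
where the first term on the right is omitted if $\lambda_j=0$.
\end{enumerate}
\end{lemma}
\begin{proof}
(1) Write $\nu=n+\lambda_j\alpha$, so that $\abs\alpha\le2/L$ and $\lambda_j\ge L$. Apply Lemma~\ref{bessel.lemma}(2) with $\beta=n$ and $\beta=n+1$. For large $L$ it gives $I_\nu(\lambda_j)\ne0$. It also gives, uniformly as $L\to\infty$,
\[
\frac{B_j}{\lambda_jA_j}=\frac{\nh+\nu-\omega_j}{\lambda_j}+\frac{I_{\nu+1}(\lambda_j)}{I_\nu(\lambda_j)}\longrightarrow-1+1=0.
\]

(2) The case $\lambda_j=0$ is clear, and the other $\lambda_j$ are bounded away from zero. By \eqref{AB}, \eqref{omega} and Lemma~\ref{bessel.lemma}(1), at $\nu=n+ae^{i\theta}$ we have
\[
\abs{A_j}+5\abs{B_j}\le Ca^{n+3}\abs{\cos\theta}^{-\frac12}\exp\bigl(\lambda_j\bigl[U(ae^{i\theta}/\lambda_j)-1\bigr]\bigr).
\]
Since $\log\abs{\cos\theta}$ is integrable, Lemma~\ref{mean.lemma} completes the proof.
\end{proof}

\section{The resonance determinant}\label{det.sec}

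For $u\in H^1(K)$, let $u_j$ denote the coefficient of $\phi_j$ in $u|_{\del K}$. Let $H$ be the space $H^1(K)$ with the inner product
\[
\brak{u,v}:=\int_K\Bigl(g(\nabla u,\nabla\bar v)+\tfrac34n^2u\bar v\Bigr)+\sum_j\omega_ju_j\bar v_j.
\]
This is equivalent to the usual inner product, by \eqref{omega} and the trace theorem. The formula $\brak{Qu,v}=\int_Ku\bar v$ defines a compact positive operator $Q$ on $H$. Choose an orthonormal basis of $H$ with $Qe_k=\mu_k^{-2}e_k$ and $0<\mu_1\le\mu_2\le\cdots$.

The boundary term in $\brak{u,u}$ is nonnegative and vanishes on $H^1_0(K)$. By min-max, $\mu_k^2-\tfrac34n^2$ thus lies between the $k$-th Neumann and Dirichlet eigenvalues of $K$. Hence
\begin{equation}\label{weylK}
N_K(t):=\#\{k:\mu_k\le t\}\sim W_Kt^{n+1}.
\end{equation}

\begin{prop}\label{det.prop}
Let $0<\vep\le\tfrac14$ and take $L$ from Lemma~\ref{mode.lemma}. Set $J:=\#\{j:\lambda_j\le La\}$ and $z:=\nu^2-n^2$. For $a$ sufficiently large, there is a holomorphic function $F$ on $\Omega:=\{\abs{\nu-n}<a+1\}$, with $F(n)=1$, such that:
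\begin{enumerate}
\item If $\nu_*\in\Omega$ and $\nh+\nu_*$ is a resonance, then $F$ vanishes at $\nu_*$ to order at least the multiplicity.
\item For $\nu\in\Omega$,
\begin{equation}\label{F.bound}
\abs{F(\nu)}\le\vep^{-J}\prod_{\mu_k\le2a}\frac{\abs{\mu_k^2+z}+8\vep\abs z}{\mu_k^2}\ \prod_{j\le J}\bigl(\abs{A_j(\nu)}+5\abs{B_j(\nu)}\bigr).
\end{equation}
\end{enumerate}
\end{prop}
\begin{proof}
We take $a$ large enough that $\abs z\le2a^2$ on $\Omega$. Let $\Pi$ be the orthogonal projection of $H$ onto $V:=\operatorname{span}\{e_k:\mu_k\le2a\}$. Define $T:H\to\bbC^J$ by $Tu:=(u_1,\dots,u_J)$. Since $\omega_j\ge1$, we have $\norm T\le1$.

The high frequencies are collected in the operators $E(\nu)$ and $G(\nu)$ on $H$ given by
\[
\brak{Eu,v}:=\sum_{j>J}\frac{B_j}{A_j}u_j\bar v_j,\qquad G:=1+zQ(1-\Pi)+E.
\]
By Lemma~\ref{mode.lemma}(1), $E$ is holomorphic on $\Omega$ and $\norm E\le\vep$. We also have $\norm{zQ(1-\Pi)}\le\tfrac12$. Therefore $G$ has a holomorphic inverse, and
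\begin{equation}\label{G.bound}
\norm{G^{-1}}\le4,\qquad\norm{\Pi G^{-1}-\Pi}=\norm{\Pi EG^{-1}}\le4\vep.
\end{equation}
Let $A$ and $B$ be the diagonal matrices with entries $A_j$ and $B_j$ for $j\le J$. For $(y,c)\in V\oplus\bbC^J$, set
\[
Y:=zQy+T^*Bc,\qquad M(\nu)(y,c):=\bigl(y+\Pi G^{-1}Y,\ Ac+TG^{-1}Y\bigr).
\]
We define $F:=\det M$. At $\nu=n$ we have $z=0$, $A=1$ and $B=0$, so $M(n)$ is the identity and $F(n)=1$.

(1) Write $\equiv$ for equality modulo functions holomorphic at $\nu_*$. Given $f\in\cinf_0(X)$, let $u:=R_g(\nh+\nu)f$, and let $u_j(x)$ be its coefficients in the end, so that $u_j=u_j(1)$.

The function $u_j(x)$ solves the inhomogeneous equation for \eqref{ode}, with a source that vanishes for small $x$. Let $\tilde u_j(x)$ be the solution of the same equation that vanishes for small $x$. It is entire in $\nu$. For large $\re\nu$ we have $u\in L^2(X)$, and so
\begin{equation}\label{uj}
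u_j(x)=c_j(\nu)u_j^+(\nu;x)+\tilde u_j(x).
\end{equation}
Setting $x=1$ shows that $c_j$ extends meromorphically to $\bbC$, and \eqref{uj} persists by continuation. In particular,
\begin{equation}\label{data}
u_j\equiv A_jc_j,\qquad u_j'(1)-\omega_ju_j\equiv B_jc_j.
\end{equation}
For $j>J$, the function $A_j$ has no zeros in $\Omega$, so $B_jc_j\equiv(B_j/A_j)u_j$.

We now regard $u|_K$ as an element of $H$, and put $y:=\Pi u$ and $c:=(c_1,\dots,c_J)$. Suppose $v\in H$ has only finitely many nonzero coefficients $v_j$. The outward normal of $K$ is $-\del_x$, so Green's formula and \eqref{data} give
\[
\int_Kf\bar v=\brak{u+zQu,v}+\sum_j\bigl(u_j'(1)-\omega_ju_j\bigr)\bar v_j\equiv\brak{Gu+Y,v}.
\]
The left side is independent of $\nu$. Such $v$ are dense in $H$, because the trace map onto $H^{1/2}(\Sigma)$ has a bounded right inverse. The principal part of $Gu+Y$ therefore vanishes, which means that
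\begin{equation}\label{u.Y}
u|_K\equiv-G^{-1}Y.
\end{equation}
Applying $\Pi$ and $T$, and using $Tu\equiv Ac$, we obtain $M(y,c)\equiv0$.

The principal part of $(y,c)$ determines that of $u$. Indeed, if $(y,c)\equiv0$, then $u|_K\equiv0$ by \eqref{u.Y}. Then \eqref{data} gives $c_j\equiv0$ for $j>J$ as well, and \eqref{uj} shows that $u\equiv0$ on all of $X$. As $f$ varies, the principal parts of $u$ thus form a space of dimension at most $\dim\mathcal P$, where $\mathcal P$ is the space of principal parts of meromorphic germs $\xi$ with $M\xi\equiv0$. In particular, the residue of $R_g$ has rank at most $\dim\mathcal P$.

Finally, since $F$ is not identically zero, $M$ has a Smith normal form near $\nu_*$,
\[
M=M_1\operatorname{diag}\bigl((\nu-\nu_*)^{k_l}\bigr)M_2,
\]
with $M_1$ and $M_2$ holomorphic and invertible. This shows that $\dim\mathcal P=\sum k_l$, which is the order of vanishing of $F$.

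(2) Write $M$ as a matrix using the basis $\{e_k\}$ of $V$ and the standard basis of $\bbC^J$, and multiply the last $J$ rows by $\vep$. The column belonging to $e_k$ becomes
\[
\bigl(e_k+z\mu_k^{-2}\Pi G^{-1}e_k,\ \vep z\mu_k^{-2}TG^{-1}e_k\bigr).
\]
By \eqref{G.bound}, its length is at most $\abs{1+z\mu_k^{-2}}+8\vep\abs z\mu_k^{-2}$. The column belonging to the $j$-th basis vector of $\bbC^J$ has length at most
\[
4\abs{B_j}+\vep\abs{A_j}+4\vep\abs{B_j}\le\abs{A_j}+5\abs{B_j}.
\]
Hadamard's inequality bounds the determinant $\vep^JF$ by the product of these lengths.
\end{proof}

\section{Upper bounds}\label{bound.sec}

It remains to average the logarithm of \eqref{F.bound} over the circle $\nu=n+ae^{i\theta}$. We keep $\vep$ fixed while $a\to\infty$. Since $J=O(a^n)$, the factor $\vep^{-J}$ contributes only $O(a^n)$.

\subsection{Contribution of the core}
On the circle we have $z=a^2e^{2i\theta}+O(a)$, and $\abs{\mu_k^2+a^2e^{2i\theta}}\ge a^2\abs{\sin2\theta}$. For large $a$, it follows that
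\[
\abs{\mu_k^2+z}+8\vep\abs z\le\abs{\mu_k^2+a^2e^{2i\theta}}\left(1+\frac{9\vep}{\abs{\sin2\theta}}\right).
\]
The average of $\log\abs{1+a^2\mu_k^{-2}e^{2i\theta}}$ is $2[\log(a/\mu_k)]_+$. Let $\eta(\vep)$ be the average of $\log(1+9\vep/\abs{\sin2\theta})$, and note that $\eta(\vep)\to0$ as $\vep\to0$ by dominated convergence. By \eqref{weylK}, the first product in \eqref{F.bound} contributes at most
\begin{equation}\label{core}
2\int_0^a\frac{N_K(t)}t\,dt+\eta(\vep)N_K(2a)=\left[\frac{2W_K}{n+1}+2^{n+1}W_K\,\eta(\vep)\right]a^{n+1}+o(a^{n+1}).
\end{equation}

\subsection{Contribution of the end}
Set $\chi(t):=t\Psi(1/t)\ge0$. By Lemma~\ref{mode.lemma}(2), the second product in \eqref{F.bound} contributes at most
\[
a\sum_{\lambda_j>0}\chi(\lambda_j/a)+O(a^n\log a).
\]
The function $\chi$ is continuous on $(0,\infty)$, vanishes for large $t$, and is $O(\log(1/t))$ as $t\to0$. Weyl's law on $\Sigma$ therefore gives
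\begin{equation}\label{end}
\lim_{a\to\infty}a^{-n}\sum_{\lambda_j>0}\chi(\lambda_j/a)=nW_\Sigma\int_0^\infty\chi(t)\,t^{n-1}\,dt=\frac{b_nW_\Sigma}{n+1}.
\end{equation}
To see that the singularity at $0$ is harmless, note that $\#\{j:0<\lambda_j\le r\}\le Cr^n$ for all $r>0$. The terms with $\lambda_j\le\delta a$ thus contribute $O(\delta^n\log(1/\delta))$ to the left side of \eqref{end}, uniformly in $a$.

\subsection{Completing the estimate}
\begin{proof}[Proof of Theorem~\ref{main.thm}]
For $t\le a-n$, Proposition~\ref{det.prop}(1) shows that $F$ has at least $N_g(t)$ zeros in $\abs{\nu-n}\le t+n$. Since $F(n)=1$, Jensen's formula gives
\[
\int_0^{a-n}\frac{N_g(t)}{t+n}\,dt\le\frac1{2\pi}\int_0^{2\pi}\log\abs{F(n+ae^{i\theta})}\,d\theta.
\]
We estimate the right side by \eqref{F.bound}, \eqref{core} and \eqref{end}. The left side does not depend on $\vep$, so we can then let $\vep\to0$ to obtain
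\[
\limsup_{a\to\infty}\ \frac{n+1}{a^{n+1}}\int_0^a\frac{N_g(t)}{t+n}\,dt\le2W_K+b_nW_\Sigma.
\]
For any fixed $t_0>0$,
\[
\int_0^a\frac{N_g(t)}t\,dt\le\left(1+\frac n{t_0}\right)\int_0^a\frac{N_g(t)}{t+n}\,dt+O(1).
\]
Taking $t_0$ arbitrarily large proves \eqref{main.bound}.
\end{proof}

We close by noting that the proof gives slightly more. Lemma~\ref{mean.lemma} discards the negative term $m(r)-1$, which vanishes for $r\le1$ and is $O(r\log r)$ at infinity. If this term is kept, then \eqref{end} applies with $\Psi+m-1$ in place of $\Psi$. By \eqref{m.deriv} and three integrations by parts, the constant in \eqref{main.bound} changes by
\[
n(n+1)W_\Sigma\int_0^\infty\frac{m(r)-1}{r^{n+2}}\,dr
=-\frac{2W_\Sigma}{(n+1)\pi}\int_1^\infty\frac{dr}{r^n\sqrt{r^2-1}}
=-\frac{2\vol(\Sigma,h)}{n(4\pi)^{\frac{n+1}2}\Gamma(\frac{n+3}2)}.
\]
Theorem~\ref{main.thm} thus remains true when $\vol(K,g)$ is replaced in $W_K$ by the renormalized volume of $X$, namely $\vol(K,g)-\frac1n\vol(\Sigma,h)$.

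\end{document}
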